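\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\EDS}{\mathbf{EDS}}
\newcommand{\Mov}{\operatorname{Mov}}

\begin{document}

\title{Reset Thresholds of Aperiodic Automata and of Automata without Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Continuing work of Trahtman and of Almeida and Steinberg, we show that a synchronizing $n$-state automaton whose transition monoid is aperiodic and lies in $\EDS$ has a reset word of length $O(n\log^3 n)$. The previous bound was quadratic, and the new one is optimal up to the logarithmic factor. We also show that automata without involutions, for which only a linear lower bound was known, can require reset words of length $\Omega(n^{1.12})$.
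\end{abstract}

\section{Introduction}
\label{sec:in}

A reset word for a finite automaton sends all of its states to a single state, and the reset threshold is the length of a shortest such word. The \v{C}ern\'y conjecture asserts that an $n$-state automaton with a reset word has one of length at most $(n-1)^2$. Much of the work on this conjecture asks how the threshold depends on the algebraic structure of the transition monoid.

A.~N.~Trahtman proved the bound $n(n-1)/2$ for \emph{aperiodic} automata, whose transition monoids have only trivial subgroups \cite{trahtman07}. Volkov improved this to $\lfloor n(n+1)/6\rfloor$ in the strongly connected case \cite{volkov09}. The slowest known aperiodic automata, due to Ananichev \cite{ananichev10}, have threshold only $n+\lfloor n/2\rfloor-2$, and Kisielewicz, Kowalski and Szyku{\l}a conjecture that the threshold never exceeds $n+\lceil n/2\rceil-2$ \cite{kks16}. A similar gap appears for automata \emph{without involutions}, whose subgroups all have odd order. Here Trahtman gave the upper bound $(n-1)^2$ \cite{trahtman08}, while the best lower bound is again Ananichev's. In both classes it has been an open problem whether the threshold is linear; see items B2 and A8 of Volkov's list \cite{volkovlist}.

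We answer this question for automata without involutions: the threshold is not linear. Theorem~\ref{thm:odd} gives four-letter automata in this class with threshold $\Omega(n^{1.12})$.

For aperiodic automata we find the exponent of growth within the class $\EDS$. This class of monoids contains those with commuting idempotents, and so all monoids of partial injections. Almeida and Steinberg proved the bound $n(n-1)/2$ for $\EDS$ \cite{as09}, and automata of Rystsov attain it \cite{rystsov97}. We show in Corollary~\ref{cor:main} that aperiodicity lowers the bound to
\[
8(n-1)\log_2^3(2n).
\]
The same bound holds for reaching the least rank in any aperiodic monoid of $n\times n$ matrices in $\EDS$, over any field. The automata of Theorem~\ref{thm:odd} also lie in $\EDS$, so odd order is not enough for this conclusion.

Linear bounds were already known for generalized monotonic automata \cite{av05} and for the smaller class $\DS$ \cite{as09}. Our argument does not use a stable order on the states. It rests on the observation that among any three states, one separates the other two: deleting the letters that move it places them in different strong components. This allows us to halve the alphabet for a cost of $O(n\log^2 n)$ steps. The resulting estimate, Theorem~\ref{thm:compress}, holds without the hypothesis $\EDS$, but weakens as the letters merge more states into their fixed points. We do not obtain a near-linear bound for all aperiodic automata, and that problem remains open.

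Two ingredients come from earlier work. The passage to simple modules is the method of Almeida and Steinberg \cite{as09}. The lower bound uses finite quotients of a $3$-group of the kind constructed by Grigorchuk \cite{grigorchuk86}, the weighted contraction argument of Bartholdi and \v{S}uni\'c \cite{bartholdi98,bs01}, and the inverted orbits of Bartholdi and Erschler \cite{be12}. Our contribution there is the application to reset words. We prove the forms of both ingredients that we need.

Section~\ref{sec:bg} collects definitions and examples; for more on synchronization, see the survey \cite{volkov22}. Section~\ref{sec:sep} proves the Three States Lemma and uses it to find balanced separators. Section~\ref{sec:halve} carries out the induction on the alphabet, and Section~\ref{sec:simple} applies the result to $\EDS$. Section~\ref{sec:odd} contains the lower bound, and Section~\ref{sec:quest} lists some open questions.

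\section{Background and Notation}
\label{sec:bg}

An \emph{automaton} $\cA=(Q,A)$ consists of a finite nonempty set $Q$ of states and a finite set $A$ of letters, each acting on the right as a partial map of $Q$. It is \emph{complete} if all of these maps are total, and \emph{reversible} if all are injective. The maps induced by words form the \emph{transition monoid}.

For $P\subseteq Q$, we write $Pw$ for the set of those states $qw$, $q\in P$, that are defined. The \emph{rank} of $w$ is $|Qw|$. A word of rank $0$ is \emph{mortal}, and a word of rank $1$ in a complete automaton is a \emph{reset word}. A complete automaton with a reset word is \emph{synchronizing}.

A \emph{zero} of a complete automaton is a state fixed by every letter. Deleting the zero leaves a partial automaton, whose mortal words are the reset words of the original. Conversely, any automaton can be completed by adding a zero, without changing its transition monoid.

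\begin{definition}
An automaton is \textbf{aperiodic} if $qw^k=q$ implies $qw=q$, for all states $q$, words $w$ and integers $k\geq 1$. It is \textbf{without involutions} if this implication holds for $k=2$.
\end{definition}

A finite monoid is aperiodic if each of its elements satisfies $x^k=x^{k+1}$ for some $k$. An automaton is aperiodic exactly when its transition monoid is.

\begin{remark}[Moved States and Traps.]
A letter $a$ \emph{moves} $q$ if $qa$ is undefined or different from $q$. Let $\Mov(q)$ be the set of letters that move $q$. We call $\cA$ \emph{active} if every state is moved by some letter. An automaton with a mortal word is active.

A state $q$ is a \emph{trap} if $pa=qa=q$ for some letter $a$ and some state $p\neq q$. A reversible automaton has no traps.
\end{remark}

\begin{remark}[Restrictions and Components.]
For nonempty $C\subseteq Q$ and $U\subseteq A$, the \emph{restriction} $\cA[C,U]$ has states $C$ and letters $U$, and transitions leaving $C$ become undefined. A restriction of an aperiodic automaton is aperiodic, and each trap of a restriction is a trap of $\cA$. A letter of $U$ moves $q\in C$ in the restriction exactly when it moves $q$ in $\cA$.

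The \emph{components} of an automaton are its classes of mutually reachable states. A state fixed by every letter forms a component by itself.
\end{remark}

\begin{remark}[The Class $\EDS$.]
A finite monoid $M$ lies in $\DS$ if, for all $x,y,z\in M$,
\begin{equation}
\label{eq:ds}
MxM=MyM=MzM=Mx^2M \quad\Longrightarrow\quad MxM=MyzM.
\end{equation}
It lies in $\EDS$ if the submonoid generated by its idempotents lies in $\DS$. Both classes are closed under submonoids and homomorphic images; see \cite{as09}. Monoids with commuting idempotents lie in $\EDS$. This includes the transition monoid of a reversible automaton, whose idempotents are partial identities.
\end{remark}

\begin{remark}[Examples.]
The following three automata are reversible.
\begin{itemize}
\item Rystsov's automaton has states $1,\ldots,n$. The letter $a_1$ is undefined at $1$, the letter $a_i$ exchanges $i-1$ and $i$ for $2\leq i\leq n$, and all other transitions are loops. Its shortest mortal word has length $n(n+1)/2$ \cite{rystsov97}. It is not aperiodic.

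\item Take as states the nonzero residues modulo a prime $p\geq5$. Let two letters add $1$ and $2$, being undefined when the sum is $0$. This automaton is aperiodic, since a cycle of a nonzero translation would pass through $0$. It preserves no linear order: the first letter forces the order $1<\cdots<p-1$ or its reverse, and the second sends $(p-3,p-1)$ to $(p-1,1)$.

\item Take states $x_1,\ldots,x_k,y_1,\ldots,y_k$. Let $a_i$ act by $x_i\mapsto y_1\mapsto\cdots\mapsto y_k$, be undefined at $y_k$, and fix the other $x_j$. This automaton is aperiodic, and every letter is needed in a mortal word. The word $a_1^{k+1}\cdots a_k^{k+1}$ is mortal but has quadratic length. Emptying the components in order gives the mortal word $a_1\cdots a_ka_1^k$, of length $2k$.
\end{itemize}
\end{remark}

\section{Separators}
\label{sec:sep}

The last example suggests that small components are useful. In this section we produce them by deleting letters.

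\begin{definition}
Let $x,y,z$ be distinct states of $\cA=(Q,A)$. We say that $z$ \textbf{separates} $x$ and $y$ if they lie in different components of $\cA[Q,A\setminus\Mov(z)]$.
\end{definition}

\begin{lemma}[Three States]
\label{lem:three}
In an automaton without involutions, among any three distinct states there is one that separates the other two.
\end{lemma}

\begin{proof}
Suppose that none of $x,y,z$ separates the other two. Then there are words $u,v,w$ with
\[
xu=y,\quad zu=z;\qquad zv=x,\quad yv=y;\qquad yw=z,\quad xw=x.
\]
Hence $x\,uvw=z$ and $z\,uvw=x$. So $x$ is fixed by $(uvw)^2$ but not by $uvw$, a contradiction.
\end{proof}

A related obstruction, for letters that each move a single state, appears in the work of Brzozowski and Szyku{\l}a \cite{brs15}. Averaging Lemma~\ref{lem:three} over triples gives a balanced separator.

\begin{corollary}
\label{cor:sep}
Let $\cA=(Q,A)$ be without involutions, and let $L$ be a set of $\ell\geq3$ states. There is a state $z\in L$ such that, if a component of $\cA[Q,A\setminus\Mov(z)]$ contains $\ell'$ states of $L$, then
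\[
\ell'-1\leq\sqrt{2/3}\,(\ell-1).
\]
\end{corollary}

\begin{proof}
Each of the $\binom{\ell}{3}$ triples in $L$ contains a state that separates the other two. So some $z\in L$ separates at least
\[
\frac1\ell\binom{\ell}{3}=\frac13\binom{\ell-1}{2}
\]
of the pairs in $L\setminus\{z\}$. The inequality is clear for $\ell'\leq1$. A component with $\ell'\geq2$ does not contain $z$, which is fixed by all the remaining letters, and none of its pairs is separated by $z$. Therefore $\binom{\ell'}{2}\leq\frac23\binom{\ell-1}{2}$, and $(\ell'-1)^2\leq\frac23(\ell-1)^2$.
\end{proof}

We will pay for each deleted letter, so we want separators $z$ with $\Mov(z)$ small. The states moved by many letters are handled by a standard sampling argument.

\begin{lemma}
\label{lem:sample}
Let $N\geq2$ and $\lambda=\log_2N$. Let $\cA=(Q,A)$ be an active automaton with at most $N$ states and at most $r$ letters. There is a set $H\subseteq A$ with $|H|\leq\lceil r/2\rceil$ such that every state fixed by all letters of $H$ is moved by fewer than $2\lambda$ letters of $A$.
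\end{lemma}

\begin{proof}
Draw $\lceil r/2\rceil$ letters independently and uniformly from $A$. A state moved by at least $2\lambda$ letters is fixed by all those drawn with probability at most
\[
(1-2\lambda/r)^{r/2}\leq e^{-\lambda}<1/N.
\]
So with positive probability this happens for no such state.
\end{proof}

\section{Halving the Alphabet}
\label{sec:halve}

We keep track of the length and the rank of a word with a single parameter.

\begin{definition}
Let $\cA$ have $n$ states and $m$ traps, and let $g\geq0$. We say that $\cA$ has \textbf{cost at most $g$} if some word has length at most $gn$ and rank at most $gm$.
\end{definition}

When there are no traps, this word is mortal. Discarding letters creates no traps, so if $\cA[Q,U]$ has cost at most $g$, then so does $\cA$.

\begin{lemma}
\label{lem:power}
Let $\cA$ be aperiodic with $n$ states. If a letter $a$ moves $q$, then $qa^n$ is either undefined or a trap.
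\end{lemma}

\begin{proof}
If $qa^n$ is defined, then two of the states $q,qa,\ldots,qa^n$ coincide. By aperiodicity, $qa^{i+1}=qa^i$ for some $i<n$. The least such $i$ is positive, since $a$ moves $q$. The distinct states $qa^{i-1}$ and $qa^i$ are both sent to $qa^i$ by $a$. Thus $qa^n=qa^i$ is a trap.
\end{proof}

\begin{lemma}[Sweeping]
\label{lem:sweep}
Let $\cA=(Q,A)$ be active and aperiodic, let $R\subseteq A$, and put $U=A\setminus R$. Let $g\geq 0$, and suppose that $\cA[C,U]$ has cost at most $g$ for each component $C$ of $\cA[Q,U]$ on which this restriction is active. Then $\cA$ has cost at most $g+|R|$.
\end{lemma}

\begin{proof}
Let $\cA$ have $n$ states and $m$ traps, and let $F$ be the set of states fixed by all letters of $U$. The components in the hypothesis partition $Q\setminus F$. Number them $C_1,\ldots,C_s$ so that a letter of $U$ can lead from $C_i$ to $C_j$ only if $i\leq j$. Let $m_i$ be the number of traps of $\cA[C_i,U]$, so that $\sum m_i\leq m$. Choose a word $w_i$ over $U$, of length at most $g|C_i|$, whose image $Z_i$ in $\cA[C_i,U]$ has at most $gm_i$ states.

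Put $X_0=\emptyset$ and $X_i=X_{i-1}w_i\cup Z_i$. We claim that
\[
Qw_1\cdots w_i\subseteq X_i\cup C_{i+1}\cup\cdots\cup C_s\cup F.
\]
This is clear for $i=0$. For the inductive step, note that $C_{i+1}\cup\cdots\cup C_s\cup F$ is closed under the letters of $U$. The path of $w_i$ from a state of $C_i$ either stays in $C_i$ and ends in $Z_i$, or becomes undefined, or enters this closed set. This proves the claim. In particular $Qw_1\cdots w_s\subseteq X_s\cup F$, with $|X_s|\leq gm$.

Now write $R=\{a_1,\ldots,a_t\}$. Let $F_j$ be the set of states of $F$ fixed by $a_1,\ldots,a_j$, and let $T$ be the set of traps of $\cA$. Put $Y_0=X_s$ and $Y_j=Y_{j-1}a_j^n\cup T$. Lemma~\ref{lem:power} gives $F_{j-1}a_j^n\subseteq F_j\cup T$, and hence
\[
Qw_1\cdots w_s\,a_1^n\cdots a_j^n\subseteq Y_j\cup F_j,\qquad |Y_j|\leq(g+j)m.
\]
Since $\cA$ is active, $F_t$ is empty. For $j=t$ the word therefore has rank at most $(g+t)m$, and its length is at most $(g+t)n$.
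\end{proof}

Taking $R=A$ shows that an active aperiodic automaton has cost at most $|A|$. The next proposition improves this to a logarithmic dependence on $|A|$.

\begin{proposition}
\label{prop:halve}
Let $N\geq2$ and $\lambda=\log_2N$. Suppose that every active aperiodic automaton with at most $N$ states and at most $\lceil r/2\rceil+2$ letters has cost at most $g$. Then every active aperiodic automaton with at most $N$ states and at most $r$ letters has cost at most $g+8\lambda^2$.
\end{proposition}

\begin{proof}
Let $\cA=(Q,A)$ be such an automaton. Choose $H$ by Lemma~\ref{lem:sample}, and let $L$ be the set of states fixed by all letters of $H$. Put $D(0)=D(1)=0$, and $D(\ell)=4\log_2(\ell-1)$ for $\ell\geq2$. We prove the following by induction on $\ell$:
\begin{quote}
If $H\subseteq U\subseteq A$, the restriction $\cA[C,U]$ is active, and $|C\cap L|=\ell$, then $\cA[C,U]$ has cost at most $g+2\lambda D(\ell)$.
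\end{quote}

Suppose first that $\ell\leq2$. For each state of $C\cap L$, add to $H$ a letter of $U$ that moves it. The resulting set has at most $\lceil r/2\rceil+2$ letters, and every state of $C$ is moved by one of them. By hypothesis the cost is at most $g$.

Now let $\ell\geq3$. Apply Corollary~\ref{cor:sep} to $\cA[C,U]$ and the set $C\cap L$. Let $z$ be the resulting state, and put $R=U\cap\Mov(z)$. Since $z\in L$, we have $|R|<2\lambda$ and $R\cap H=\emptyset$.

Consider a component of $\cA[C,U\setminus R]$ containing $\ell'$ states of $L$. Then $\ell'<\ell$, and moreover $D(\ell')\leq D(\ell)-1$. For $\ell'\leq1$ this holds because $D(\ell)\geq4$. For $\ell'\geq2$, the corollary gives
\[
D(\ell')\leq D(\ell)-\log_2(9/4)<D(\ell)-1.
\]
As $H\subseteq U\setminus R$, the induction hypothesis bounds the cost of each active component by $g+2\lambda(D(\ell)-1)$. Lemma~\ref{lem:sweep} then bounds the cost of $\cA[C,U]$ by $g+2\lambda D(\ell)$.

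Finally take $C=Q$ and $U=A$, and use $D(|L|)\leq4\lambda$.
\end{proof}

We can now prove the basic estimate. Write
\[
K(n)=8\log_2^3(2n).
\]

\begin{theorem}
\label{thm:compress}
An active aperiodic automaton with $n$ states and $m$ traps has a word of length at most $nK(n)$ and rank at most $mK(n)$. In particular, an active aperiodic reversible automaton has a mortal word of length at most $nK(n)$.
\end{theorem}

\begin{proof}
If $n=1$, some letter is mortal. Let $n\geq2$ and $\lambda=\log_2n$. By keeping one letter that moves each state, we may assume that there are at most $n$ letters.

Put $r_0=n$ and $r_{j+1}=\lceil r_j/2\rceil+2$. Then $r_{j+1}-5\leq(r_j-5)/2$, so $r_j\leq5$ for $j=\lceil\lambda\rceil$. An active aperiodic automaton with at most five letters has cost at most $5$. Applying Proposition~\ref{prop:halve} with $N=n$ a total of $\lceil\lambda\rceil$ times, we obtain cost at most
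\[
5+8\lambda^2\lceil\lambda\rceil\leq8(\lambda+1)^3=K(n).\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:zero}
Suppose that a synchronizing aperiodic automaton has a zero and $n$ other states, of which $m$ are traps. Then it has a reset word of length at most $(m+1)nK(n)$.
\end{corollary}

\begin{proof}
Delete the zero and apply Theorem~\ref{thm:compress}. At most $mK(n)$ nonzero states remain in the image. Send them to the zero one at a time, using at most $n$ letters for each.
\end{proof}

\section{Simple Modules}
\label{sec:simple}

An automaton with transition monoid in $\EDS$ may have many traps, and need not have a zero. However, the composition factors of its linear representation are reversible automata. This is the aperiodic case of the representation theory used in \cite{as09}, and we give a direct proof. All modules are finite-dimensional right modules over a field $k$, on which the identity acts as the identity.

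\begin{lemma}
\label{lem:basis}
Let $M$ be a finite aperiodic monoid in $\EDS$, and let $S$ be a simple $M$-module. Then $S$ has a basis $X$ such that each element of $M$ maps $X$ into $X\cup\{0\}$, and is injective on the elements of $X$ that it does not send to $0$.
\end{lemma}

\begin{proof}
Replace $M$ by its image in the endomorphisms of $S$.

We first find an idempotent of rank one. Let $t\in M$ have least positive rank. Since $StM$ spans $S$, there is $x\in M$ with $txt\neq0$. By minimality, $xt$ maps $St$ bijectively onto itself, so the idempotent power $e$ of $xt$ has image $St$. For any $y\in M$, the element $eye$ is either zero or bijective on $Se$. In the second case aperiodicity forces it to be the identity on $Se$. Thus $eMe\subseteq\{0,e\}$. Choose a nonzero $v\in Se$. As $vM$ spans $S$, the space $Se$ is spanned by $vMe=veMe\subseteq\{0,v\}$. So $Se=kv$.

Put $X=vM\setminus\{0\}$. For $x\in M$, define a linear form $f_x$ on $S$ by
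\[
uxe=f_x(u)\,v.
\]
These forms take only the values $0$ and $1$ on $X$, since $eMe\subseteq\{0,e\}$. Their common kernel is a submodule not containing $v$, so it is zero.

For a form $f=f_x$ and a vector $p=vy\in X$, the element $[f,p]=xey$ of $M$ acts by $u\mapsto f(u)p$. These elements multiply by the rule
\[
[f,p]\,[f',p']=f'(p)\,[f,p'].
\]

Suppose that one of the forms $f$ has $f(p)=f(q)=1$ for distinct $p,q\in X$. Some form $f'$ is nonzero on $p-q$; say $f'(p)=1$ and $f'(q)=0$. Then
\[
g=[f,p],\qquad g'=[f,q],\qquad h=[f',p]
\]
are nonzero idempotents, and they satisfy
\[
gg'=g',\qquad g'g=g,\qquad gh=g,\qquad hg=h,\qquad g'h=0.
\]
The first four relations show that $g$, $g'$ and $h$ generate the same ideal in the submonoid generated by the idempotents. The last then contradicts \eqref{eq:ds}.

So each form $f_x$ is nonzero on at most one element of $X$. Each element of $X$ has such a form, and hence $X$ is linearly independent. It spans $S$, and $XM\subseteq X\cup\{0\}$ by definition. Finally, suppose that $py=qy\neq0$ with $p,q\in X$ and $y\in M$. Choose $x$ with $f_x(py)=1$. Then $f_{yx}(p)=f_{yx}(q)=1$, so $p=q$.
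\end{proof}

This brings us to the main upper bound.

\begin{theorem}
\label{thm:main}
Let a finite set $A$ of $n\times n$ matrices over a field generate a finite aperiodic monoid $M$ in $\EDS$. Let $r$ be the least rank of an element of $M$. Then some product of at most $(n-r)K(n)$ elements of $A$ has rank $r$.
\end{theorem}

\begin{proof}
Let $V$ be the space of row vectors. Choose a composition series
\[
V=V_0\supset V_1\supset\cdots\supset V_s=0,\qquad S_i=V_{i-1}/V_i.
\]
Let $e\in M$ be an idempotent of rank $r$. Every $exe$ is bijective on $Ve$ by minimality of $r$, so aperiodicity gives $eMe=\{e\}$.

Suppose that $e$ does not annihilate $S_i$, and take the basis $X$ of Lemma~\ref{lem:basis}. Some $v\in X$ has $ve=v$. For every $x\in M$ we have $(vx)e=v\,exe=ve$, so $vx=v$ by injectivity. Thus $S_i=kv$. The rank of an idempotent is the sum of its ranks on the composition factors. So exactly $r$ factors are of this kind, and for each of them we let $w_i$ be the empty word.

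The other factors are annihilated by $e$ and have total dimension $n-r$. On the basis of such a factor, $A$ acts as an aperiodic reversible automaton, which is active because $e$ is mortal. Theorem~\ref{thm:compress} gives a word $w_i$ of length at most $K(n)\dim S_i$ that annihilates $S_i$. The word $w_1\cdots w_s$ has length at most $(n-r)K(n)$.

It remains to bound its rank. Let $d_i$ be the dimension of the image of $Vw_1\cdots w_i$ in $V/V_i$, so that $d_0=0$. Let $W$ be the image of $Vw_1\cdots w_{i-1}$ in $V/V_i$. Then $W\cap S_i$ has codimension $d_{i-1}$ in $W$. If $w_i$ annihilates $S_i$, it follows that $d_i\leq d_{i-1}$. Otherwise $\dim S_i=1$ and $d_i\leq d_{i-1}+1$. Hence $d_s\leq r$.
\end{proof}

\begin{corollary}
\label{cor:main}
A synchronizing automaton with $n$ states whose transition monoid is aperiodic and lies in $\EDS$ has a reset word of length at most $8(n-1)\log_2^3(2n)$.
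\end{corollary}

\begin{proof}
Let the letters act on the vector space with basis $Q$. The matrix of a word $w$ has rank $|Qw|$, so Theorem~\ref{thm:main} applies with $r=1$.
\end{proof}

The one-letter automaton on $\{0,\ldots,n-1\}$ given by $i\mapsto\max(i-1,0)$ lies in this class and has threshold $n-1$. So the largest threshold in the class is $n^{1+o(1)}$.

\section{Automata without Involutions}
\label{sec:odd}

Section~\ref{sec:sep} used only the absence of involutions, and full aperiodicity first entered in Lemma~\ref{lem:power}. We now show that it cannot be avoided.

Let $B=\F_3^2$. Let $\omega_0,\omega_1,\omega_2,\omega_3$ be linear forms whose kernels are the four lines of $B$, and put $\omega_{j+4}=\omega_j$. Fix $d\geq1$. For $0\leq j\leq d$, a \emph{string of level $j$} is a string of $d-j$ digits from $\F_3$.

The \emph{rotations} $\rho^i$, for $i\in\F_3$, and the elements $b\in B$ act on strings of every level. They fix the empty string. For a digit $c$ and a string $s$ of level $j+1$, we set
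\[
(cs)\rho^i=(c+i)s,\qquad (0s)b=0(sb),\qquad (1s)b=1(s\rho^{\omega_j(b)}),\qquad (2s)b=2s.
\]
By induction on the length of the strings, this defines an action of the additive group $B$ that fixes the zero string. Let $G_j$ be the group generated by the rotations and $B$ at level $j$.

\begin{lemma}
\label{lem:group}
The group $G_j$ is a $3$-group, and is transitive on the strings of level $j$.
\end{lemma}

\begin{proof}
Both statements are trivial for $j=d$, and we use downward induction. The group $G_j$ embeds in the wreath product of $G_{j+1}$ with a cyclic group of order $3$, so it is a $3$-group. To apply $b$ to the tail of a given string, rotate its first digit to $0$ and apply $b$. To apply $\rho$ to the tail, rotate the first digit to $1$ and apply an element $b$ with $\omega_j(b)=1$. So the tail can be made arbitrary, and a final rotation adjusts the first digit.
\end{proof}

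\begin{definition}
The automaton $\mathcal{G}_d$ has as states the $3^d$ strings of level $0$. Its four letters are $\rho=\rho^1$, two basis vectors of $B$, and a letter $t$ that is undefined at the zero string and fixes all other strings.
\end{definition}

This automaton is reversible. By transitivity, any state can be sent to the zero string and then removed by $t$, so there is a mortal word. Each word acts as a restriction of an element of $G_0$, which has odd order. Hence $\mathcal{G}_d$ is without involutions.

To bound its mortal words, we consider words in the rotations and the elements of $B$, including $0\in B$. Such a word \emph{hits} a string $s$ if, for some occurrence of an element of $B$, the preceding prefix sends $s$ to the zero string. The strings hit are a version of the inverted orbit of \cite{be12}.

Following \cite{bartholdi98,bs01}, we weight the letters. Put $\eta=7/8$ and
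\begin{equation*}
\begin{array}{|c|c|c|c|c|}
\hline
y & x_0 & x_1 & x_2 & x_3\\ \hline
1695 & 1049 & 1441 & 1889 & 2401\\ \hline
\end{array}
\end{equation*}
These numbers satisfy
\begin{equation}
\label{eq:weights}
x_3=\eta(x_0+y),\qquad x_{i-1}+y=\eta(x_i+y)\quad(1\leq i\leq3),\qquad x_3\leq x_0+x_1.
\end{equation}
At level $j$, a nonzero $b\in B$ has weight $x_i$, where $i\in\{0,1,2,3\}$ is determined by $\omega_{j+i}(b)=0$. A nontrivial rotation has weight $y$, while $\rho^0$ and $0\in B$ have weight $0$. The weight $\|w\|_j$ of a word is the sum of the weights of its letters.

For $j<d$, let $\mu_j$ be the least weight at level $j$ of a word that hits every string of level $j$. Such words exist by Lemma~\ref{lem:group}.

\begin{lemma}[Contraction]
\label{lem:contract}
We have $\mu_{d-1}\geq2y$, and $3\mu_{j+1}\leq\eta(\mu_j+y)$ for $0\leq j\leq d-2$.
\end{lemma}

\begin{proof}
The group $B$ acts trivially on strings of one digit. Hitting all three of them takes at least two nontrivial rotations, which gives the first claim.

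Let $w$ have weight $\mu_j$ and hit every string of level $j$. We may combine adjacent rotations, delete $\rho^0$, and replace adjacent elements $b,b'\in B$ by $b+b'$. We never delete $0\in B$. These moves do not change the set of strings hit, because $B$ acts by permutations fixing the zero string.

Nor do they increase the weight. This is clear for rotations, and for two elements of $B$ on a common line. For nonzero elements on different lines, it follows from $x_3\leq x_0+x_1$. So we may assume that the elements $b_1,\ldots,b_k$ of $B$ occurring in $w$ are separated by nontrivial rotations. Then
\[
\sum_{\nu=1}^k\bigl(\|b_\nu\|_j+y\bigr)\leq\mu_j+y.
\]

For each digit $c$, form a word $w_c$ by following the first digit of a string $cs$ through $w$. At the occurrence $b_\nu$, write down $b_\nu$ if that digit is currently $0$, write down $\rho^{\omega_j(b_\nu)}$ if it is $1$, and write nothing if it is $2$. The word $w_c$ describes the motion of the tail, and $w$ hits $cs$ exactly when $w_c$ hits $s$. So each $w_c$ hits every string of level $j+1$.

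Each $b_\nu$ contributes one letter $b_\nu$ and one letter $\rho^{\omega_j(b_\nu)}$ to the three words together. If $b_\nu=0$, this contribution has weight $0$. If $\|b_\nu\|_j=x_0$, the rotation is trivial and the contribution has weight $x_3$ at level $j+1$. If $\|b_\nu\|_j=x_i$ with $i\geq1$, it has weight $x_{i-1}+y$. By \eqref{eq:weights}, in each case the weight is at most $\eta(\|b_\nu\|_j+y)$. Therefore
\[
3\mu_{j+1}\leq\sum_{c\in\F_3}\|w_c\|_{j+1}\leq\eta(\mu_j+y).\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:odd}
For every $n\geq4$ there is a synchronizing automaton without involutions, with $n$ states and four letters, whose reset threshold is at least $\frac15(n/3)^{1.12}$. It has a zero, and the idempotents of its transition monoid commute.
\end{theorem}

\begin{proof}
Put $\theta=3/\eta=24/7$. Since $\theta>2$, Lemma~\ref{lem:contract} gives
\[
\mu_j-y\geq\theta\mu_{j+1}-2y\geq\theta(\mu_{j+1}-y).
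\]
Together with $\mu_{d-1}-y\geq y$, this yields $\mu_0\geq\theta^{d-1}y$.

Let $u$ be a mortal word of $\mathcal{G}_d$. Each state is at the zero string just before some occurrence of $t$. Replacing each $t$ by $0\in B$ thus gives a word that hits every string of level $0$. Its letters have weight at most $x_3$, so
\[
|u|\geq\frac{y}{x_3}\,\theta^{d-1}\geq\frac15\,\theta^d\geq\frac15\,(3^d)^{1.12},
\]
where we use $\log_3(24/7)>1.12$.

Given $n$, choose $d$ with $3^d<n\leq3^{d+1}$. Add to $\mathcal{G}_d$ a further $n-1-3^d$ states at which all letters are undefined. The automaton is still reversible and without involutions, and still has a mortal word. Now complete it with a zero. Every reset word is mortal for $\mathcal{G}_d$, and $3^d\geq n/3$.
\end{proof}

The theorem also gives a superlinear lower bound for $\EDS$ over a fixed alphabet, a case raised in item B3 of \cite{volkovlist}.

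\section{Further Directions}
\label{sec:quest}

\subsection{Arbitrary Aperiodic Automata}

Corollary~\ref{cor:zero} improves on the quadratic bound only when there are $o(n/\log^3n)$ traps. Traps do not by themselves make an automaton slow: the monotonic automata of \cite{av05} can have a trap at every state, and their thresholds are less than $n$. A near-linear bound for all aperiodic automata would have to cover both these and the second example of Section~\ref{sec:bg}, which preserves no linear order. We do not know such an argument.

\subsection{The Logarithmic Factors}

The three logarithms in $K(n)$ count the letters deleted at a separator, the depth of the separation, and the number of times the alphabet is halved. We know of no example that needs any of them. In particular, we do not know an active aperiodic reversible automaton with $n$ states whose shortest mortal word is longer than $n$.

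\subsection{Groups of Odd Order}

The exponent $1.12$ comes from one choice of group and weights, and we have no reason to think it optimal. The true order of growth for automata without involutions is still unknown. Our examples also depend on having a zero, and it remains open whether strongly connected automata without involutions can have superlinear threshold.

\end{document}
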